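\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\la}{\lesssim}
\newcommand{\bE}{\mathbf{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An elementary proof of Harris's bounds on chromatic number\\ and triangle count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harris gave six upper bounds on the chromatic number of a graph in terms of its numbers of vertices, edges and triangles, and the largest number of triangles at a vertex. His argument depends on the theorems of Alon, Krivelevich \& Sudakov and of Vu, which extend Johansson's coloring theorem to locally sparse graphs.

We give a short proof of all six bounds that quotes only Tur\'{a}n's theorem. We assign weights to the vertices and greedily remove heavy independent sets, and the only probabilistic tool is linearity of expectation. The proof also removes the $\log \log$ factors from two of the bounds and the $o(1)$ terms from two others.
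\end{abstract}

\section{Introduction}
This paper concerns the number of colors needed for a graph $G = (V,E)$ with few triangles. The starting point is the case of no triangles at all.

\begin{theorem}[\cite{poljak-tuza}; see also \cite{gimbel, nilli}]
A triangle-free graph with $n$ vertices and $m \geq 1$ edges can be colored with $O(\sqrt{n/\log n})$ colors, and also with $O(m^{1/3}/\log^{2/3} m)$ colors.
\end{theorem}

Harris extended these estimates to all graphs, measuring the triangles both in total and vertex by vertex.

\begin{definition}
Let $\tau(v)$ be the number of triangles containing the vertex $v$. A number $y$ is a \emph{local triangle bound} for $G$ if $\tau(v) \leq y$ for all $v \in V$.
\end{definition}

Here and below, $\log x$ stands for $\max(1, \ln x)$.

\begin{theorem}[{\cite[Theorem 1.5]{harris}}]
\label{harris-thm}
If $G$ has $n$ vertices, $m \geq 1$ edges, $t$ triangles and local triangle bound $y$, then $\chi(G)$ is at most each of
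\begin{align*}
a_1 &= O \Bigl( \sqrt{ \frac{n}{\log n}}  + \frac{(ny)^{1/3}}{\log^{2/3} (n^2/y)} \Bigr), & a_2 &= O \Bigl( \frac{m^{1/3}}{\log^{2/3} m} + \frac{(my)^{1/4}}{\log^{3/4} (m/y)} \Bigr), \\
a_3 &= O \Bigl( \sqrt{\frac{n}{\log n}} + \frac{t^{1/3} \log \log(t^2/y^3)}{\log^{2/3}(t^2/y^3)} \Bigr), & a_4 &= O \Bigl( \frac{m^{1/3}}{\log^{2/3} m} + \frac{t^{1/3} \log \log(t^2/y^3)}{\log^{2/3}(t^2/y^3)} \Bigr), \\
a_5 &= O \Bigl( \sqrt{\frac{n}{\log n}} \Bigr) + (6^{1/3} + o(1)) t^{1/3}, & a_6 &= O \Bigl( \frac{m^{1/3}}{\log^{2/3} m} \Bigr) + (6^{1/3} + o(1)) t^{1/3}.
\end{align*}
\end{theorem}

The original proof uses the theorem of Alon, Krivelevich \& Sudakov \cite{aks} that $\chi(G) = O(d/\log(d^2/y))$ for maximum degree $d$, together with Vu's list-coloring version \cite{vu}. Both extend Johansson's theorem on triangle-free graphs; a shorter counting proof is due to Hurley \& Pirot \cite{hurley}. On top of these results, Harris sorts the vertices into dyadic layers, controls the degrees between every two layers, and list-colors the layers in residue classes.

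He also showed, in \cite[Section 6]{harris}, that the $\log \log$ factors disappear if triangle-free $d$-degenerate graphs have fractional chromatic number $O(d/\log d)$. That conjecture was proved by Martinsson \cite{martinsson} (published with Steiner \cite{ms}), and Dhawan \cite{dhawan} gave another proof. Harris's reduction, however, adds to the original argument: it uses $a_3$ to start an induction, and it still needs \cite{aks} for the bounds in terms of $m$.

We prove the following form of Theorem~\ref{harris-thm} without quoting any of these results.

\begin{theorem}
\label{main-thm}
Suppose $G$ has $n$ vertices, $m \geq 1$ edges, at most $t$ triangles and local triangle bound $y$, where $t, y \geq 1$. Let $\rho$ be either of the numbers $\sqrt{n/\log n}$ and $m^{1/3}/\log^{2/3} m$. Then
\begin{align}
\chi(G) &\leq O \Bigl( \rho + \frac{t^{1/3}}{\log^{2/3}(t^2/y^3)} \Bigr), \label{main1} \\
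\chi(G) &\leq O \Bigl( \frac{m^{1/3}}{\log^{2/3} m} + \frac{(my)^{1/4}}{\log^{3/4} (m/y)} \Bigr), \label{main2} \\
\chi(G) &\leq O(\rho) + (6t)^{1/3}. \label{main3}
\end{align}
\end{theorem}

This contains Theorem~\ref{harris-thm}. Inequality (\ref{main1}) gives $a_3$ and $a_4$, and with the admissible choice $t = ny$ it gives $a_1$. Inequality (\ref{main2}) is $a_2$, and (\ref{main3}) gives $a_5$ and $a_6$. If $G$ is triangle-free, then (\ref{main3}) with $t = 1$ gives $\chi(G) = O(\rho)$, which covers the cases $t = 0$ and $y = 0$.

The main step is Proposition~\ref{color-prop}, which colors $G$ using one fixed vertex weighting. Once the heavy independent sets have been removed, every vertex has few heavier neighbors. A weighted independent set lemma, proved by a short induction in Section~\ref{ind-sec}, then shows that little weight remains. This takes the place of the layers, the list coloring, and the theorems of \cite{aks, vu}.

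Several ingredients come from \cite{harris}: applying Tur\'{a}n's theorem inside a neighborhood, charging each color to the triangles it meets, the alternative between degeneracy and a heavy independent set (Lemma 6.4 there), and splitting the vertices according to $\tau(v)$. Other sources are credited where they are used. Our contribution is the weighting and the resulting direct proof. The bound (\ref{main1}) was already known from \cite{harris, martinsson}. The edge form of (\ref{main3}) also follows from a sharper theorem of Chen \cite{chen}, whose much longer proof uses Theorem~\ref{harris-thm}. We have not seen the vertex form of (\ref{main3}) stated elsewhere. For matching lower bounds, see \cite[Section 4]{harris}.

\subsection{Notation and preliminaries}
All implied constants are absolute, and $f \la g$ means $f = O(g)$. For $U \subseteq V$, let $\chi(U)$ and $T(U)$ be the chromatic number and the number of triangles of the induced subgraph $G[U]$. For a function $w: V \to [0, \infty)$, put $w(U) = \sum_{v \in U} w(v)$, and let $\alpha_w(U)$ be the maximum of $w(I)$ over independent sets $I \subseteq U$. The neighborhood of $v$ is $N(v)$; it spans exactly $\tau(v)$ edges. When $V$ is ordered, $N^-(v)$ consists of the neighbors that precede $v$.

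We will use the following elementary properties of $\log x = \max(1, \ln x)$, the first of them without comment.

\begin{observation}
\label{log-obs}
For $x > 0$:
\begin{enumerate}
\item[(a)] $\log(x^c) \geq c \log x$ whenever $0 < c \leq 1$;
\item[(b)] $\log(cx) \leq (1 + \ln c) \log x$ whenever $c \geq 1$;
\item[(c)] $x/\log x$ is increasing, and it is at least $\sqrt{x}$ when $x \geq 1$.
\end{enumerate}
\end{observation}

The one result we quote is Tur\'{a}n's theorem. Since $s^2/(s+2z)$ increases with $s$, it can be stated for real parameters.

\begin{theorem}[Tur\'{a}n]
\label{turan-thm}
A graph with at least $s > 0$ vertices and at most $z$ edges contains an independent set of size at least $s^2/(s+2z)$.
\end{theorem}

\section{Weighted independent sets}
\label{ind-sec}
All the logarithmic savings come from the next lemma, which is a form of Martinsson's theorem. The random step is Martinsson's \cite{martinsson}. The two terms of $\phi$ correspond to the entropy and energy in Johansson's method (see \cite[Chapter 13]{molloy-reed}), which Dhawan \cite{dhawan} brought to this setting; see also \cite{kuang} for later refinements. Their difference is exactly preserved in expectation, so an induction in the style of Shearer \cite{shearer} works with no auxiliary process and no truncation.

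\begin{lemma}
\label{free-lemma}
Suppose $G$ is triangle-free and $V$ is ordered. Let $L > 0$, let $w: V \to [0, \infty)$, and let $p: V \to [e^{-L}, \infty)$. Then
$$
2L \, \alpha_w(V) \geq \sum_{v \in V} w(v) \phi(v), \qquad \text{where } \phi(v) = p(v) \Bigl( \ln \frac{1}{p(v)} - p(N^-(v)) \Bigr).
$$
\end{lemma}
\begin{proof}
We use induction on $|V|$, the empty graph being trivial. Let $u$ be the first vertex and let $a = p(u)$. With probability $1 - e^{-a}$, \emph{accept} $u$: delete $u$ and $N(u)$. Otherwise \emph{reject} $u$: delete only $u$, and multiply $p$ by $e^a$ on $N(u)$. Either outcome is a smaller instance $V', p', \phi'$ of the lemma. Put $p' = \phi' = 0$ on the deleted vertices, so that $\bE[p'(v)] = p(v)$ for all $v \neq u$.

We claim that also $\bE[\phi'(v)] = \phi(v)$ for all $v \neq u$. If $v \notin N(u)$, then $p'(v) = p(v)$ in both outcomes, and the claim follows by linearity. If $v \in N(u)$, then $u$ and $v$ have no common neighbor. So rejecting $u$ lowers both $\ln(1/p(v))$ and $p(N^-(v))$ by exactly $a$. Thus $\phi'(v) = e^a \phi(v)$ with probability $e^{-a}$, and $\phi'(v) = 0$ otherwise, which proves the claim.

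Next, $\phi(u) = a \ln(1/a) \leq 2L(1 - e^{-a})$. This is clear for $a \geq 1$, and for $a < 1$ it follows from $\ln(1/a) \leq L$ and $a \leq 2(1 - e^{-a})$. An accepted $u$ can be added to any independent subset of $V'$, so the induction hypothesis gives
\[
2L \, \alpha_w(V) \geq 2L (1 - e^{-a}) w(u) + \bE[ 2L \, \alpha_w(V') ] \geq w(u) \phi(u) + \sum_{v \neq u} w(v) \phi(v). \qedhere
\]
\end{proof}

Triangles are handled by the usual random sampling, as in \cite{ajtai} and \cite[Lemma 6.3]{harris}.

\begin{lemma}
\label{sparse-lemma}
Suppose $G$ has local triangle bound $y \geq 1$, and $V$ is ordered so that $|N^-(v)| \leq d$ for all $v$, where $d \geq 1$. Then every $w: V \to [0, \infty)$ satisfies
$$
w(V) \leq \frac{64 d}{\log(d^2/y)} \, \alpha_w(V).
$$
\end{lemma}
\begin{proof}
Greedy coloring gives $w(V) \leq (d+1) \alpha_w(V)$, so we may assume $d^2/y > e$. Define $L > 0$ by $L e^L = d/\sqrt{y}$. As $L e^L \leq e^{2L}$, we have $L \geq \frac14 \log(d^2/y)$. Set $p = e^{-L}$ and $q = 1/(2 \sqrt{y})$, so that $pqd = L/2$.

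Sample each vertex independently with probability $q$, and let $U$ consist of the sampled vertices that lie in no fully sampled triangle. Lemma~\ref{free-lemma}, applied to $G[U]$ with the constant function $p$, gives
$$
2L \, \alpha_w(V) \geq p \sum_{v \in U} w(v) \bigl( L - p \, |N^-(v) \cap U| \bigr).
$$
A given vertex is in $U$ with probability at least $q(1 - q^2 y) = 3q/4$, and two given vertices are both in $U$ with probability at most $q^2$. Taking expectations,
$$
2L \, \alpha_w(V) \geq p \, w(V) \Bigl( \frac{3qL}{4} - p q^2 d \Bigr) = \frac{L^2}{8d} \, w(V).
$$
Hence $w(V) \leq (16 d/L) \, \alpha_w(V)$, as required.
\end{proof}

\section{Bounds in terms of $n$ and $m$}
We now turn to coloring. The first bound has a free parameter $d$, which need not bound the degrees.

\begin{proposition}
\label{color-prop}
Suppose $G$ has $n$ vertices, $m$ edges and local triangle bound $y \geq 1$. Then for every real $d \geq 1$,
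\begin{align}
\chi(G) &\leq \min \Bigl( \frac{n}{d}, \frac{2m}{d^2} \Bigr) + \frac{6 T(V)}{d^2} + O \Bigl( \frac{d}{\log(d^2/y)} \Bigr), \label{color1} \\
\chi(G) &\leq \frac{2m}{d^2} + \frac{4my}{d^3} + O \Bigl( \frac{d}{\log(d^2/y)} \Bigr). \label{color2}
\end{align}
\end{proposition}
\begin{proof}
Give each vertex the weight
$$
w(v) = \min \Bigl( 1, \frac{\deg(v)}{d} \Bigr) \cdot \frac{d + 2 \tau(v)}{d^2},
$$
and order $V$ from heaviest to lightest. The weights and the order stay fixed throughout. Since $\sum_v \deg(v) = 2m$, $\sum_v \tau(v) = 3 T(V)$ and $\tau(v) \leq y$, both inequalities will follow from $\chi(G) \leq w(V) + O(d/\log(d^2/y))$.

The weights are chosen so that, for $U \subseteq V$ and $0 < s \leq d$,
\begin{equation}
\label{key}
\alpha_w(U) < (s/d)^3 \quad \Longrightarrow \quad |N^-(v) \cap U| < s \text{ for all } v \in U.
\end{equation}
Indeed, suppose $|N^-(v) \cap U| \geq s$. By Theorem~\ref{turan-thm}, this set contains an independent set of size at least $s^2/(s + 2\tau(v))$. Each of its vertices has weight at least $w(v)$, and $w(v) \geq s (s + 2 \tau(v))/d^3$ because $\deg(v) \geq s$ and $d \geq s$. Its total weight is therefore at least $(s/d)^3$.

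We color in rounds $i = 0, 1, 2, \dots$. In round $i$, as long as the uncolored vertices contain an independent set of weight at least $8^{-i}$, we give such a set a new color. Round $0$ uses at most $w(V)$ colors.

Let $U_i$ be the set left uncolored after round $i$, and put $d_i = 2^{-i} d$. Then $\alpha_w(U_i) < 8^{-i}$, so by (\ref{key}) every vertex of $U_i$ has fewer than $d_i$ earlier neighbors in $U_i$. If $d_i \leq 1$, then $U_i$ is independent and we finish with one more color. Otherwise, Lemma~\ref{sparse-lemma} applied to $G[U_i]$ and Observation~\ref{log-obs}(b) bound the number of colors in round $i+1$ by
$$
8^{i+1} w(U_i) \leq \frac{512 \, d_i}{\log(d_i^2/y)} \leq \frac{512 (1 + 2i)}{2^i} \cdot \frac{d}{\log(d^2/y)}.
$$
These bounds sum to $O(d/\log(d^2/y))$. As $d, y \geq 1$, this also absorbs the final color.
\end{proof}

From here on, $G, n, m, t, y, \rho$ are as in Theorem~\ref{main-thm}, except that Lemma~\ref{exact-lemma} concerns an arbitrary graph. Put $D = \sqrt{n \log n}$ if $\rho = \sqrt{n/\log n}$, and $D = (m \log m)^{1/3}$ otherwise. In both cases
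\begin{equation}
\label{rho}
\rho \geq 1, \qquad \frac{D}{\log D} \leq 3 \rho, \qquad \min \Bigl( \frac{n}{d}, \frac{2m}{d^2} \Bigr) \leq 2 \rho \quad \text{for all } d \geq D.
\end{equation}
The proofs of (\ref{main1}) and (\ref{main3}) use nothing else about $\rho$, so they treat $n$ and $m$ together. They also share the following partition.

\begin{lemma}
\label{split-lemma}
Let $A = \{ v \in V : \tau(v) > \sqrt{t} \}$ and $B = V \setminus A$. For every $s \geq t^{1/3}$,
$$
\frac{|A|}{s} \leq \frac{3s}{\log s} \qquad \text{and} \qquad \chi(B) \leq \frac{2 T(B)}{s^2} + O \Bigl( \rho + \frac{s}{\log s} \Bigr).
$$
\end{lemma}
\begin{proof}
Since $\sum_v \tau(v) \leq 3t$, we have $|A| \leq 3 \sqrt{t} \leq 3 s^{3/2}$, and Observation~\ref{log-obs}(c) gives the first bound. For the second, let $d = \max(D, 2s)$. The graph $G[B]$ has local triangle bound $\sqrt{t} \leq d^{3/2}$, and so $\log(d^2/\sqrt{t}) \geq \frac12 \log d$. By (\ref{color1}) and (\ref{rho}),
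$$
\chi(B) \leq 2 \rho + \frac{6 T(B)}{4 s^2} + O \Bigl( \frac{d}{\log d} \Bigr).
$$
Finally, $d/\log d \leq 3 \rho + 2s/\log s$.
\end{proof}

\begin{proof}[Proof of (\ref{main1})]
Put $f = \log(t^2/y^3)$ and $s = (tf)^{1/3}$, so that $t/s^2 = s/f$. From $s^2 \geq s^2/y \geq (t^2/y^3)^{1/3}$ we get $\log(s^2/y) \geq f/3$ and $\log s \geq f/6$. Apply (\ref{color1}) to $G[A]$ with $d = s$, and use both parts of Lemma~\ref{split-lemma}:
\[
\chi(G) \leq \chi(A) + \chi(B) \la \rho + \frac{t}{s^2} + \frac{s}{\log(s^2/y)} + \frac{s}{\log s} \la \rho + \frac{s}{f} = \rho + \frac{t^{1/3}}{f^{2/3}}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of (\ref{main2})]
Here we take $D = (m \log m)^{1/3}$ and $\rho = m/D^2$. If $y \leq D$, then each term of (\ref{color2}) with $d = D$ is $O(\rho)$, since $\log(D^2/y) \geq \log D$.

If $y > D$, put $f = \log(m/y)$ and $d = (myf)^{1/4}$. Then $my/d^3 = d/f$, and $\log(d^2/y) \geq f/2$ because $d^2/y \geq (m/y)^{1/2}$. Also, $m/d^2$ is at most $my/d^3$ when $d \leq y$, and at most $\rho$ when $d > y > D$. So (\ref{color2}) gives $\chi(G) \la \rho + d/f = \rho + (my)^{1/4}/f^{3/4}$.
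\end{proof}

\section{The coefficient of $t^{1/3}$}
For (\ref{main3}) we need a companion to (\ref{color1}) with exact constants and no logarithm. It is a linear version of the argument in \cite[Proposition 5.1]{harris}. The same sum of squares over critical subgraphs appears in \cite[Section 2]{chen}, following Fox, Tidor \& Zhang \cite{ftz}.

\begin{lemma}
\label{exact-lemma}
Suppose $G$ is any graph with $n$ vertices and $m$ edges. Then for every real $d > 0$,
$$
\chi(G) \leq 1 + \min \Bigl( \frac{n}{d}, \frac{2m}{d^2} \Bigr) + \frac{2 T(V)}{d^2} + \frac{2d}{3}.
$$
\end{lemma}
\begin{proof}
For $U \subseteq V$ let $\Psi(U) = 2 T(U) + \sum_{v \in U} \min(\deg(v), d)$, with degrees taken in $G$. We show by induction on $k \geq 0$ that $\chi(U) > k$ implies $\Psi(U) \geq \sum_{j=1}^k \min(j,d)^2$. The case $k = 0$ is trivial.

Let $k \geq 1$ and $s = \min(k,d)$. As $\Psi$ is monotone, we may take $U$ minimal with $\chi(U) > k$, so $G[U]$ has minimum degree at least $k$. Choose $v \in U$ lying in the fewest triangles of $G[U]$, say $z$ of them. By Theorem~\ref{turan-thm}, $N(v) \cap U$ contains an independent set $I$ with $|I| \geq s^2/(s+2z)$. No triangle has two vertices in $I$, and hence
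$$
\Psi(U) - \Psi(U \setminus I) \geq |I| (2z + s) \geq s^2.
$$
Since $\chi(U \setminus I) > k - 1$, this completes the inductive step.

Taking $U = V$ and $k = \chi(G) - 1$, we obtain
$$
2 T(V) + \min(nd, 2m) \geq \Psi(V) \geq \int_0^k \min(x,d)^2 \, \mathrm{d}x \geq k d^2 - \int_0^d (d^2 - x^2) \, \mathrm{d}x = k d^2 - \frac{2 d^3}{3}.
$$
Dividing by $d^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of (\ref{main3})]
Put $s = (6t)^{1/3}$, so that $2t/s^2 + 2s/3 = s$. If $s \geq D$, then Lemma~\ref{exact-lemma} with $d = s$ and (\ref{rho}) give $\chi(G) \leq 1 + 2 \rho + s$.

If $s < D$, then $s/\log s \leq D/\log D \leq 3 \rho$. Apply Lemma~\ref{exact-lemma} to $G[A]$ with $d = s$, and use both parts of Lemma~\ref{split-lemma}. As $T(A) + T(B) \leq t$,
\[
\chi(G) \leq \chi(A) + \chi(B) \leq \frac{2 T(A) + 2 T(B)}{s^2} + \frac{2s}{3} + O(\rho) \leq s + O(\rho). \qedhere
\]
\end{proof}

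\end{document}
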